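\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Lip}{\Lambda_{(\frac1p-1)}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\begin{document}
\title{Permutations of the Haar system: a proof by coin tossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P.F.X. M\"uller showed that a permutation of the Haar system induces an
isomorphism on dyadic BMO exactly when it preserves Carleson constants up
to a fixed factor. We prove this by choosing dyadic intervals independently
at random and deleting the crowded ones. The argument takes a few lines and
rests on Markov's inequality. The extension to the Lipschitz spaces
$\Lip$, $0<p\le1$, is included.
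\end{abstract}

We begin with the notation. Write $\D$ for the family of dyadic
subintervals of $[0,1)$, and $h_I$ for the Haar function that takes the
values $\pm1$ on the two halves of $I\in\D$. A series $x=\sum x_Ih_I$
belongs to dyadic BMO when
\[
\|x\|^2=\sup_{I\in\D}\frac1{|I|}\sum_{J\subseteq I}|x_J|^2|J|
\]
is finite. A permutation $\pi:\D\to\D$ acts on such series by
\[
T_\pi\Big(\sum x_Ih_I\Big)=\sum x_Ih_{\pi(I)} .
\]

E.M. Semyonov and B. St\"ockert \cite{SS} studied these operators on $L_p$
under the restriction $|\pi(I)|=|I|$. General permutations were treated on
BMO by P.F.X. M\"uller \cite{M1}, whose criterion involves the following
quantity.

\begin{definition}
The {\em Carleson constant} of a collection $\B\subseteq\D$ is
\[
\CC(\B)=\sup_{I\in\B}\frac1{|I|}\sum_{J\in\B,\ J\subseteq I}|J|,
\qquad \CC(\emptyset)=0 .
\]
\end{definition}

The maximal members of $\B$ inside an interval $L\in\D$ are pairwise
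disjoint. Summing over them gives
\begin{equation}\label{all}
\sum_{J\in\B,\ J\subseteq L}|J|\le\CC(\B)\,|L|\qquad\text{for every }L\in\D,
\end{equation}
and hence $\|\sum_{I\in\B}h_I\|^2=\CC(\B)$.

Here is the main result of \cite{M1} (Theorem 3 there), together with the
norm estimate from which we shall derive it.

\begin{theorem}\label{main}
For a permutation $\pi$ of $\D$, the operator $T_\pi$ is an isomorphism of
$\BMO$ if and only if, for some $0<M<\infty$,
\begin{equation}\label{cond}
M^{-1}\CC(\B)\le\CC(\pi(\B))\le M\,\CC(\B)
\qquad\text{for all }\B\subseteq\D .
\end{equation}
More precisely, let $M(\pi)\in[1,\infty]$ be the best constant in the
right-hand inequality. Then
\begin{equation}\label{norm}
M(\pi)\le\|T_\pi\|^2\le6M(\pi).
\end{equation}
\end{theorem}

The proof in \cite{M1} iterates a stopping time decomposition. The simplest
earlier proof that we know is in M\"uller's later paper
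\cite[Proposition 2]{M2}, and adapts an argument of P.W. Jones
\cite[Lemma 2.1]{J}. It covers the one-sided statement as well, and it works
by writing the sequence $(|x_I|^2)$ as an average of indicators of
collections with bounded Carleson constant. We keep the idea of averaging.
The simplification is that an exact representation is unnecessary: it is
enough to recover half of each $|x_I|^2$. We can therefore toss independent
coins and throw away every interval at which the Carleson condition fails.

\begin{lemma}\label{coin}
If $\|x\|\le1$, there is a random collection $\B\subseteq\D$ such that
\begin{enumerate}
\item $\CC(\B)\le3$ for every outcome;
\item $\PP(I\in\B)\ge\frac12|x_I|^2$ for every $I\in\D$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:}
Choose each $I\in\D$ independently with probability $|x_I|^2$, which is at
most $\|x\|^2\le1$. Let $Z_I$ be the sum of the lengths of the chosen
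intervals strictly contained in $I$, and put
\[
\B=\{I:\ I\text{ is chosen and }Z_I\le2|I|\}.
\]
The members of $\B$ inside any $I\in\B$ have total length at most
$|I|+Z_I\le3|I|$. This is the first assertion. Next,
\[
\EE Z_I=\sum_{J\subsetneq I}|x_J|^2|J|\le|I|,
\]
so $\PP(Z_I\le2|I|)\ge\frac12$ by Markov's inequality. Since $Z_I$ is
independent of the coin tossed for $I$, the second assertion follows.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}:}
Testing $T_\pi$ on $\sum_{I\in\B}h_I$ gives $M(\pi)\le\|T_\pi\|^2$.
Conversely, let $\|x\|\le1$ and take $\B$ from Lemma \ref{coin}. For every
outcome we have $\CC(\pi(\B))\le3M(\pi)$. By the second assertion of the
lemma and (\ref{all}), each $L\in\D$ satisfies
\[
\sum_{\pi(I)\subseteq L}|x_I|^2|\pi(I)|
\;\le\;2\,\EE\sum_{I\in\B,\ \pi(I)\subseteq L}|\pi(I)|
\;\le\;6M(\pi)\,|L| .
\]
Thus $\|T_\pi x\|^2\le6M(\pi)$, which proves (\ref{norm}).

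Condition (\ref{cond}) says that $M(\pi)$ and $M(\pi^{-1})$ are finite. By
(\ref{norm}) this happens exactly when $T_\pi$ and its inverse
$T_{\pi^{-1}}$ are both bounded. \hfill$\Box$

\medskip
\noindent{\bf Comment}
1) The argument in \cite{M2} first reduces to coefficients with
$|x_I|^2=k_I/K$ for integers $k_I$ and $K$. It lists the intervals of each
level, repeating $I$ exactly $k_I$ times, and deals the lists out modulo $K$
into $K$ collections. To show that these are Carleson collections, it counts
their members level by level inside each interval and sums the rounding
errors as a geometric series. None of these steps is needed above, because
the Carleson bound is part of the definition of $\B$. In fact the proof of
Lemma \ref{coin} uses no property of dyadic intervals. It holds word for
word on any countable partially ordered set, with arbitrary positive
weights in place of lengths. The price is a factor of two in (\ref{norm}),
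where the argument of \cite{M2} gives $3M(\pi)$.

2) Sampling followed by deletion is the alteration method of probabilistic
combinatorics \cite[Chapter 3]{AS}. Bansal, Korula, Nagarajan and Srinivasan
\cite{BKNS} use it to round fractional solutions of packing problems while
retaining each item with a controlled probability, and Lemma \ref{coin} is
an instance of that scheme. In harmonic analysis, Martikainen
\cite[Section 2]{Ma} has used alteration to produce random sparse families
of rectangles with lower bounds on the inclusion probabilities, in his work
on Journ\'e's lemma. What we contribute is the application of the method to
Theorem \ref{main}.

\medskip
\noindent{\bf Extensions to Lipschitz functions:}
Let $0<p\le1$ and $\alpha=\frac2p-1$. The dyadic Lipschitz space $\Lip$,
taken modulo constants, carries the norm
\[
\|f\|_{\Lip}=\sup_{I\in\D}|I|^{1-\frac1p}
\Big(\frac1{|I|}\int_I|f-f_I|^2\Big)^{1/2},
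\]
where $f_I$ is the average of $f$ on $I$. The normalised Haar functions are
$e_I=|I|^{\frac1p-1}h_I$, and by orthogonality
\begin{equation}\label{lip}
\Big\|\sum a_Ie_I\Big\|_{\Lip}^2
=\sup_{I\in\D}\frac1{|I|^\alpha}\sum_{J\subseteq I}|a_J|^2|J|^\alpha .
\end{equation}
We put $T_{p,\pi}(\sum a_Ie_I)=\sum a_Ie_{\pi(I)}$.

\begin{definition}
The {\em Carleson $p$-constant} of $\B\subseteq\D$ is
\[
\CC_p(\B)=\sup_{I\in\B}\frac1{|I|^\alpha}
\sum_{J\in\B,\ J\subseteq I}|J|^\alpha,\qquad\CC_p(\emptyset)=0 .
\]
\end{definition}

The next statement is Theorem 4 of \cite{M1}.

\begin{theorem}\label{ext}
For $0<p\le1$ and a permutation $\pi$ of $\D$, the operator $T_{p,\pi}$ is
an isomorphism of $\Lip$ if and only if, for some $0<M<\infty$,
\begin{equation}\label{condp}
M^{-1}\CC_p(\B)\le\CC_p(\pi(\B))\le M\,\CC_p(\B)
\qquad\text{for all }\B\subseteq\D .
\end{equation}
When $p<1$, every permutation has both properties.
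\end{theorem}

\noindent{\bf Proof:}
The case $p=1$ is Theorem \ref{main}. If $p<1$, then $\alpha>1$ and
\[
\sum_{J\subseteq I}|J|^\alpha=C_p|I|^\alpha,\qquad
C_p=\sum_{n\ge0}2^{n(1-\alpha)}<\infty .
\]
Hence $1\le\CC_p(\B)\le C_p$ for every nonempty $\B$, and (\ref{condp})
holds with $M=C_p$. For the same reason the quantity (\ref{lip}) lies
between $\sup|a_I|^2$ and $C_p\sup|a_I|^2$. These suprema do not change when
the coefficients are permuted, so $T_{p,\pi}$ is an isomorphism.
\hfill$\Box$

\medskip
\noindent{\bf Remark}
Dyadic $H^p$ has the quasi-norm
$\|\sum c_Ih_I\|_{H^p}=\|(\sum|c_I|^2h_I^2)^{1/2}\|_{L_p}$. Define
$S_{p,\pi}$ on it by
\[
S_{p,\pi}\big(|I|^{-1/p}h_I\big)=|\pi^{-1}(I)|^{-1/p}h_{\pi^{-1}(I)} .
\]
By Fefferman's duality theorem $\BMO$ is the dual of $H^1$, and $T_\pi$ is
the transpose of $S_{1,\pi}$. So (\ref{cond}) also characterises the
permutations for which $S_{1,\pi}$ is an isomorphism of $H^1$. This is the
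case $p=1$ of \cite[Theorem 5]{M1}.

For $p<1$ that theorem asserts that (\ref{condp}) characterises the
isomorphisms $S_{p,\pi}$ of $H^p$, and presents this as a restatement of
Theorem \ref{ext}. However, $H^p$ is then not locally convex, and the
assertion fails. To see this, let
\[
K_n=[2^{-n},2^{-n+1}),\qquad
\mathcal A_n=\{I\subseteq K_n:|I|\ge2^{-n}|K_n|\},\qquad n\ge1 .
\]
The families $\bigcup_n\mathcal A_n$ and $\{K_n:n\ge1\}$ are infinite and
have infinite complements in $\D$, so there is a permutation $\pi$ whose
inverse maps the first onto the second. Like every permutation, it satisfies
(\ref{condp}). But the $K_n$ are pairwise disjoint, so for
$f_n=\sum_{I\in\mathcal A_n}h_I$ we get
\[
\|f_n\|_{H^p}^p=(n+1)^{p/2}|K_n|,\qquad
\|S_{p,\pi}f_n\|_{H^p}^p=\sum_{I\in\mathcal A_n}|I|=(n+1)|K_n| .
\]
Thus $S_{p,\pi}$ is unbounded.

\begin{thebibliography}{9}
\bibitem{AS} N. Alon and J.H. Spencer, {\em The Probabilistic Method},
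4th ed., Wiley, 2016.
\bibitem{BKNS} N. Bansal, N. Korula, V. Nagarajan and A. Srinivasan,
{\em On $k$-column sparse packing programs}, arXiv:0908.2256.
\bibitem{J} P.W. Jones, {\em Carleson measures and the Fefferman--Stein
decomposition of $\BMO(\mathbb R)$}, Ann. of Math. 111 (1980), 197--208.
\bibitem{Ma} H. Martikainen, {\em A characterization of two-depth Journ\'e
packing for bi-parameter and Zygmund rectangles}, arXiv:2608.22628.
\bibitem{M1} P.F.X. M\"uller, {\em Permutations of the Haar system},
arXiv:math/9201213.
\bibitem{M2} P.F.X. M\"uller, {\em Rearrangements of the Haar system that
preserve BMO}, Proc. London Math. Soc. 75 (1997), 600--618. Numbering as in
arXiv:math/9601205.
\bibitem{SS} E.M. Semyonov and B. St\"ockert, {\em Haar system rearrangement
in the spaces $L_p$}, Analysis Math. 7 (1981).
\end{thebibliography}
\end{document}
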